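\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\LBC}{\textsc{LBC}($L$)}

\begin{document}
\title{A Tight Randomized Rounding for Length-Bounded Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Length-Bounded Cut problem, we seek a cheapest set of vertices or edges whose removal leaves no $s$--$t$ path of length at most $L$. Such cuts have been studied since 1971. In terms of $L$, the best known approximation ratio and the best known bound on the flow-cut gap are $0.44L+O(1)$, proved by Chlamt\'a\v{c} and Kolman in 2020. Lee showed UGC-hardness of $\Omega(L)$ for vertex cuts and of $\Omega(\sqrt L)$ for undirected edge cuts.

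We show that the right constant is $1/5$. Using a vertex label rounding, we obtain an $(L/5+O(L^{3/4}))$-approximation for vertex and edge cuts, in directed and undirected graphs. The flow-cut gap is at least $(L+2)/5$ in all four cases, and for vertex cuts it is UGC-hard to beat this factor. We also raise the UGC-hardness of undirected edge cuts to $\Omega(L)$.
\end{abstract}

\section{Introduction}

Given a graph $G$ with terminals $s,t$ and an integer $L\ge1$, the Length-Bounded Cut problem, or \LBC, asks for a minimum cost set whose removal destroys every $s$--$t$ path of length at most $L$. We call these paths \emph{short}. In the edge version we remove edges, and the length of a path is its number of edges. In the vertex version $s$ and $t$ are nonadjacent, we remove nonterminal vertices, and the length of a path is its number of internal vertices.\footnote{Earlier papers count edges in both versions. This shifts $L$ by one in the vertex version.} Since $G$ may be directed or undirected, there are four versions in all.

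The dual of the natural LP relaxation is the maximum flow that uses only short paths. Ad\'amek and Koubek \cite{AK} observed in 1971 that the max-flow min-cut theorem fails for these flows. The \emph{flow-cut gap}, which is the integrality gap of the LP, measures how badly it fails. Baier et al.\ \cite{Baier} gave an approximation ratio of about $L/2$, and the gap is known to be $\Theta(L)$ \cite{Baier,MM}. Chlamt\'a\v{c} and Kolman \cite{CK} improved the upper bound on both the ratio and the gap to $\frac{11}{25}L+O(1)$. The leading constant has remained unknown. In Sections~\ref{sec:alg} and~\ref{sec:gap} we determine it:

\begin{theorem}\label{thm:main}
For each of the four versions of \LBC, a deterministic polynomial time algorithm rounds any feasible solution $x$ of LP \eqref{eq:lp} to a cut of cost at most $(L/5+O(L^{3/4}))\,c(x)$. For each version and every $L$, the integrality gap of this LP is at least $(L+2)/5$.
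\end{theorem}

A related rounding appears in the work of Kalantarzadeh, Klein, and Reis \cite{KKR} on DAG Edge Deletion. They give the vertices random real labels and delete an edge according to the difference of two labels. The rule is feasible for every outcome, because the differences telescope along a path. They are therefore free to reshape the label distribution so that the deletion probability is as close as possible to a linear function of the LP value. The uniform distribution turns out not to be the best choice.

Our rounding has a similar outline. The labels in their main algorithm are independent, and they prove that independent labels cannot make the deletion probability linear. Our labels are correlated and depend on the LP solution, and with them linearity is attainable up to lower order terms. Uniform labels give a ratio of about $L/2$. A density that doubles at regular intervals gives $L/5$.

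For vertex cuts, no algorithm can improve the leading constant if the Unique Games Conjecture (UGC) holds and $\mathrm P\ne\mathrm{NP}$.

\begin{theorem}\label{thm:vertex}
For every constant $L\ge4$ and $\epsilon>0$, the vertex version of \LBC\ is UGC-hard to approximate within $(L+2)/5-\epsilon$, in both directed and undirected graphs.
\end{theorem}

\begin{theorem}\label{thm:edge}
For every constant $L\ge24$ and $\epsilon>0$, the undirected edge version of \LBC\ is UGC-hard to approximate within $(L-5)/18-\epsilon$.
\end{theorem}

\subsection{Earlier Hardness Results and Related Work}

Lov\'asz, Neumann-Lara, and Plummer \cite{LNP} and Mahjoub and McCormick \cite{MM} solved the cases with $L\le3$. For $L\ge4$ the problem is APX-hard \cite{Baier}. Lee \cite{Lee}, building on ideas of Svensson \cite{Sve}, proved UGC-hardness of $\Omega(L)$ for vertex cuts and directed edge cuts. For undirected edge cuts he obtained $\Omega(\sqrt L)$ and asked whether this version has better approximation algorithms. Theorem~\ref{thm:edge} shows that it does not, up to a constant factor. Both of our reductions use the template of his length-control dictatorship tests.

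A proof of the UGC was recently announced \cite{Ope}. We do not use it, but with it Theorems~\ref{thm:vertex} and~\ref{thm:edge} become NP-hardness results. There are also approximation ratios in terms of the size of the graph \cite{Baier}. These matter when $L$ grows with the input, and we do not study them here.

\subsection{Formulation as a Directed Vertex Problem}\label{sec:versions}

It suffices to round the directed vertex version. The undirected vertex version reduces to it by using each edge in both directions. For the edge versions, form the line graph: create a vertex for each edge of $G$, and add an arc from $e$ to $f$ if the head of $e$ is the tail of $f$ (or, if $G$ is undirected, if $e$ and $f$ share an endpoint). Join $s$ to the edges leaving $s$, and join the edges entering $t$ to $t$.

An $s$--$t$ path of $G$ gives a path of the same length in the new graph. Conversely, the internal vertices of an $s$--$t$ path in the new graph include the edges of an $s$--$t$ path of $G$. So the two instances have the same integral and fractional solutions.

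\subsection{Organization of the Paper}

Section~\ref{sec:alg} sets up the rounding, tries it with uniform labels, and then analyzes the distribution that achieves $L/5$. Section~\ref{sec:gap} gives the matching integrality gap. Section~\ref{sec:hard} proves the two hardness results.

\section{Improved Approximation Algorithm}\label{sec:alg}

We use the standard LP, which has a variable $x_v$ for each nonterminal vertex $v$ of cost $c_v\ge0$.
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\;& c(x)=\sum_v c_vx_v\\
\text{s.t.}\;&\sum_{v\in P\setminus\{s,t\}}x_v\ge1 &&\text{for every short path }P,\\
&x_v\ge0&&\text{for every }v.
\end{aligned}
\end{equation}
The Bellman--Ford dynamic program separates over these constraints, so the LP is solvable in polynomial time. We may assume that $L\le|V|$, that no arc enters $s$ or leaves $t$, and that every vertex is reachable from $s$. We write $\clip(a)=\min\{1,\max\{0,a\}\}$. All constants hidden by $O(\cdot)$ in this section are absolute.

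\subsection{Algorithmic Framework}

Fix a scale $Y>0$ and let $\sigma_v=Yx_v$. The \emph{signature} of a path is the point $(h,y)$, where $h$ is its number of internal vertices and $y$ is the sum of $\sigma_v$ over them. Let $\A_v$ be the set of signatures of $s$--$v$ paths. As in \cite{CK}, we thus keep track of both the length and the LP distance from $s$.

Call $\psi:\R^2\to\R$ a \emph{label function} if it is nondecreasing in each coordinate and
\begin{equation}\label{eq:adm}
\min\{\psi(L+1,0),\ \psi(0,Y)\}\ \ge\ \psi(0,0)+L+1.
\end{equation}
For a finite nonempty set $\A$, write $\psi(\A)=\min_{p\in\A}\psi(p)$. Each nonterminal vertex gets an entry label and an exit label,
\[
\ell(v)=\psi(\A_v),\qquad \ell'(v)=\psi\big(\A_v+(1,\sigma_v)\big),
\]
and we set $\ell(t)=\psi(\A_t)$. The algorithm draws a random label function and an independent uniform $\eta\in[0,1)$. It deletes every $v$ with
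\[
\lfloor\ell'(v)+\eta\rfloor-\lfloor\ell(v)+\eta\rfloor\ge2.
\]

\begin{lemma}\label{lem:feasible}
For every label function and every $\eta$, the deleted vertices meet all short paths.
\end{lemma}
\begin{proof}
Suppose that $s,v_1,\dots,v_j,v_{j+1}=t$ survives and $j\le L$. Since $(0,0)\in\A_{v_1}$, we have $\ell(v_1)\le\psi(0,0)$. Appending $v_{i+1}$ to an $s$--$v_i$ path with signature $p$ gives a walk that contains an $s$--$v_{i+1}$ path with signature at most $p+(1,\sigma_{v_i})$ in each coordinate. Hence $\ell(v_{i+1})\le\ell'(v_i)$. As $v_i$ survives,
\[
\lfloor\ell(v_{i+1})+\eta\rfloor\le\lfloor\ell(v_i)+\eta\rfloor+1 .
\]
Summing gives $\lfloor\ell(t)+\eta\rfloor\le\lfloor\psi(0,0)+\eta\rfloor+L$. On the other hand, $x$ is feasible, so each $(h,y)\in\A_t$ has $h\ge L+1$ or $y\ge Y$. By \eqref{eq:adm}, $\ell(t)\ge\psi(0,0)+L+1$, a contradiction.
\end{proof}

The cost is controlled by a condition that does not mention the graph.

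\begin{lemma}\label{lem:ratio}
Suppose that for every finite nonempty $\A\subset\R^2$ and every $\sigma\ge0$,
\begin{equation}\label{eq:goal}
\E\Big[\clip\big(\psi(\A+(1,\sigma))-\psi(\A)-1\big)\Big]\le\alpha\sigma .
\end{equation}
Then the expected cost of the cut is at most $\alpha Y\,c(x)$.
\end{lemma}
\begin{proof}
Given $\psi$, the probability over $\eta$ that $v$ is deleted is $\clip(\ell'(v)-\ell(v)-1)$. So $v$ is deleted with probability at most $\alpha\sigma_v=\alpha Yx_v$.
\end{proof}

\subsection{Uniform Labels}\label{sec:uniform}

The simplest choice is $Y=L+1$ and
\[
\psi(h,y)=\max\{h,y\}=\max_{\theta\in[0,1]}\big((1-\theta)h+\theta y\big).
\]
The only randomness is then the uniform shift $\eta$. Adding $(1,\sigma)$ raises $\psi$ by at most $\max\{1,\sigma\}$, and $\clip(\sigma-1)\le\sigma/2$. By Lemma~\ref{lem:ratio}, this is an $(L+1)/2$-approximation.

To see what can be improved, suppose that one value of $\theta$ determines both labels of a vertex. The entry label is $z=(1-\theta)h+\theta y$ and the exit label is $z+1-\theta+\theta\sigma$. The deletion probability is $\clip(\theta(\sigma-1))$, which is far from linear in $\sigma$. In particular, we never delete a vertex with $\sigma\le1$, although the LP pays for it.

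\subsection{A Doubling Distribution}\label{sec:doubling}

We will shift $z$ at random and then apply an increasing piecewise linear map with slopes proportional to $1,\frac12,\frac14,\frac18,\frac1{16}$. The reason for these slopes is the identity
\begin{equation}\label{eq:tile}
\sum_{i\ge0}2^i\clip\big(2^{-i}(1+\xi)-1\big)=\xi\qquad(\xi\ge0).
\end{equation}
It holds because the $i$th term is the length of $[2^i,2^{i+1}]\cap[1,1+\xi]$. So if the slope $2^{-i}$ occurs with probability proportional to $2^i$, the deletion probabilities add up to a linear function.

Let $\lambda:[0,31]\to[0,5]$ be the concave piecewise linear function with breakpoints $\lambda(2^i-1)=i$ for $i=0,\dots,5$. For $\theta\in[0,1]$ define
\[
\beta(\theta)=\lambda^{-1}(5\theta),\qquad m(\theta)=\frac{\beta(\theta)}{5\theta},
\]
with $m(0)=1$. Then $m(\theta)\ge1$, and $\beta$ is $80$-Lipschitz. For $\theta>0$, the distribution on $[0,1]$ with density $a\mapsto2^{\lfloor5\theta a\rfloor}/m(\theta)$ has quantile function $u\mapsto\lambda(\beta(\theta)u)/(5\theta)$. We repeat this function with period
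\[
B=\max\{5,\lceil L^{1/4}\rceil\}.
\]
That is, $C_0$ is the identity, and for $\theta>0$,
\[
C_\theta\big(B(j+u)\big)=B\Big(j+\frac{\lambda(\beta(\theta)u)}{5\theta}\Big)\qquad(j\in\mathbb Z,\ 0\le u<1).
\]
We call $u$ the \emph{phase} of the number $B(j+u)$. Thus $C_\theta$ turns a uniform phase into a phase with the doubling density.

\begin{lemma}\label{lem:warp}
The maps $C_\theta$ are continuous and increasing, and they satisfy the following.
\begin{enumerate}
\item[(a)] $z\le C_\theta(z)\le z+B$, and $C_\theta$ is the identity for $\theta\le1/5$.
\item[(b)] The right derivative of $C_\theta$ at a point of phase $u$ is $m(\theta)2^{-i}$, where $i=\lfloor\log_2(1+\beta(\theta)u)\rfloor\in\{0,\dots,4\}$. In particular, it lies in $[\frac1{16},m(\theta)]$.
\item[(c)] $|C_\theta(z)-C_{\theta'}(z)|=O(B|\theta-\theta'|)$.
\item[(d)] $m(\theta)(1-\theta+\theta\sigma)\le1+\beta(\theta)\sigma/5$ for all $\sigma\ge0$.
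\end{enumerate}
\end{lemma}
\begin{proof}
The quantile function is concave and increasing, and it fixes $0$ and $1$. It is the identity when $\beta(\theta)\le1$. This gives (a), and (b) follows by differentiation. For (c) it suffices to consider $\theta,\theta'\ge1/5$. In this range the numerator $\lambda(\beta(\theta)u)$ is at most $5$ and is $80$-Lipschitz in $\theta$, and the denominator $5\theta$ is at least $1$.

Since $m(\theta)\theta=\beta(\theta)/5$, part (d) says that $(1-\theta)m(\theta)\le1$. With $b=\beta(\theta)$, this is equivalent to $(5+b)\lambda(b)-5b\ge0$. On $[2^i-1,2^{i+1}-1]$ we have $\lambda(b)=i-1+(1+b)/2^i$. For $i=0,1,2,3,4$, the quantity $2^i\big((5+b)\lambda(b)-5b\big)$ therefore equals
\[
b^2,\quad(b-2)^2+1,\quad(b-5)^2,\quad(b-9)^2+4,\quad(b-13)^2+76,
\]
respectively. All of these are nonnegative.
\end{proof}

The double root at $b=5$ is what determines the constant $1/5$.

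One difficulty remains. The value of $\theta$ that decides a label can depend on the random shift, and this could bias the phase toward the expensive slopes. We prevent it with a quadratic penalty on $\theta$ and a second random parameter. Set
\[
\rho=B^3,\qquad Y=L+1+2\rho,\qquad\Theta=\{0,\tfrac1{B^2},\tfrac2{B^2},\dots,1\}.
\]
Draw $r\in\{0,\dots,\rho-1\}$ and $\omega\in\{0,\dots,B-1\}$ independently and uniformly. For $p=(h,y)$ define
\begin{equation}\label{eq:psi}
g_r(p,\theta)=(1-\theta)h+\theta y-r\theta-\rho\theta^2,\qquad
\psi(p)=\max_{\theta\in\Theta}C_\theta\big(g_r(p,\theta)+\omega\big).
\end{equation}

\begin{theorem}\label{thm:round}
The function $\psi$ in \eqref{eq:psi} is always a label function, and it satisfies \eqref{eq:goal} with $\alpha=\frac15+O(\frac1B)$.
\end{theorem}

We prepare the proof with two claims. Fix $\A$ and $\sigma$. If $\sigma>5$ then \eqref{eq:goal} is trivial, so assume $\sigma\le5$. For real $r$, let
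\[
\Phi_r(p)=\max_{\theta\in[0,1]}g_r(p,\theta),\qquad\mu(r)=\min_{p\in\A}\Phi_r(p),
\]
and let $\theta_r(p)$ attain the maximum. The function $\mu$ is nonincreasing and $1$-Lipschitz. Since $g_r$ is a concave quadratic in $\theta$,
\begin{equation}\label{eq:concave}
g_r(p,\theta)\le\Phi_r(p)-\rho\,(\theta-\theta_r(p))^2\qquad(0\le\theta\le1).
\end{equation}
Call $\theta\in[0,1]$ \emph{relevant} for $r$ if some $p\in\A$, called a witness, satisfies
\[
\Phi_r(p)\le\mu(r)+2B\qquad\text{and}\qquad g_r(p,\theta)\ge\Phi_r(p)-3B .
\]
The set of relevant values is nonempty and does not depend on $\omega$. Let $\gamma(r)$ be its diameter.

\begin{claim}\label{cl:local}
$\E_r[\gamma(r)]\le9/B$.
\end{claim}
\begin{proof}
Let $\theta$ be relevant with witness $p$, and put $\theta^*=\theta_r(p)$. By \eqref{eq:concave}, $|\theta-\theta^*|\le\sqrt3/B$. Also by \eqref{eq:concave}, for every real $d$,
\[
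\Phi_{r+d}(p)\le\max_{a\in\R}\big(\Phi_r(p)-\rho a^2-d(\theta^*+a)\big)=\Phi_r(p)-d\theta^*+\frac{d^2}{4\rho}.
\]
Taking $d=\pm B^2$ gives $\mu(r\pm B^2)\le\mu(r)+\frac94B\mp B^2\theta^*$. Let $J(r)=(\mu(r)-\mu(r+B^2))/B^2$, which lies in $[0,1]$. The two inequalities read
\[
J(r-B^2)-\frac9{4B}\le\theta^*\le J(r)+\frac9{4B}.
\]
Since $\frac94+\sqrt3<4$, it follows that $\gamma(r)\le J(r)-J(r-B^2)+8/B$. The sum of $J(r)-J(r-B^2)$ over $r=0,\dots,\rho-1$ telescopes to at most $B^2$, and $B^2/\rho=1/B$.
\end{proof}

Now fix $r$ and drop it from the notation. For a given $\omega$, let $p$ minimize $\psi$ over $\A$, let $p'=p+(1,\sigma)$, and let $\theta\in\Theta$ attain the maximum in $\psi(p')$. Put
\[
z=g(p,\theta)+\omega,\qquad\Delta=1-\theta+\theta\sigma\in[0,5].
\]
Then $\psi(p')=C_\theta(z+\Delta)$ and $\psi(p)\ge C_\theta(z)$, so
\begin{equation}\label{eq:D}
D:=\psi(\A+(1,\sigma))-\psi(\A)\le C_\theta(z+\Delta)-C_\theta(z).
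\end{equation}

\begin{claim}\label{cl:phase}
The value $\theta$ is relevant, and every point of $[z,z+\Delta]$ is within $O(B\gamma+1)$ of $z_0:=\mu+\omega$.
\end{claim}
\begin{proof}
For any point $q$, the element of $\Theta$ nearest to $\theta_r(q)$ has $g$-value at least $\Phi(q)-1$. Indeed, either $\theta_r(q)\in\{0,1\}\subset\Theta$, or \eqref{eq:concave} is an equality and the loss is at most $\rho/(4B^4)$. Lemma~\ref{lem:warp}(a) now gives
\[
\Phi(q)+\omega-1\le\psi(q)\le\Phi(q)+\omega+B.
\]
It also shows that any element of $\Theta$ attaining $\psi(q)$ has $g$-value at least $\Phi(q)-B-1$.

Let $p_0\in\A$ have $\Phi(p_0)=\mu$. From $\psi(p)\le\psi(p_0)$ we get $\Phi(p)\le\mu+B+1$. Moreover,
\[
g(p,\theta)=g(p',\theta)-\Delta\ge\Phi(p')-B-6\ge\Phi(p)-3B.
\]
So $\theta$ is relevant with witness $p$. Let $\theta_1\in\Theta$ attain $\psi(p_0)$, and let $\theta_2\in\Theta$ be nearest to $\theta_r(p)$. These are also relevant, with witnesses $p_0$ and $p$. By Lemma~\ref{lem:warp}(c),
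\begin{align*}
C_\theta(z)&\le\psi(p)\le\psi(p_0)\le C_{\theta_1}(z_0)\le C_\theta(z_0)+O(B\gamma),\\
C_\theta(z+\Delta)&=\psi(p')\ge\psi(p)\ge C_{\theta_2}(z_0-1)\ge C_\theta(z_0-1)-O(B\gamma).
\end{align*}
The slope of $C_\theta$ is at least $1/16$, so $z\le z_0+O(B\gamma)$ and $z+\Delta\ge z_0-1-O(B\gamma)$. The claim follows because $\Delta\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Clearly $\psi$ is nondecreasing in each coordinate. At $(0,0)$, the terms with $\theta\le1/5$ are at most $\omega$, and the others are at most $\omega-\rho/25+B\le\omega$. The term $\theta=0$ gives $\psi(L+1,0)\ge L+1+\omega$. The term $\theta=1$ gives $\psi(0,Y)\ge Y-r-\rho+\omega\ge L+1+\omega$. Hence \eqref{eq:adm} holds.

We turn to \eqref{eq:goal}, with $r$ still fixed. By \eqref{eq:D} and Lemma~\ref{lem:warp}(b) and (d), for every $\omega$,
\begin{equation}\label{eq:crude}
\clip(D-1)\le31\sigma/5 .
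\end{equation}
Choose a relevant $\theta_0$ that does not depend on $\omega$. Let $\beta_0=\beta(\theta_0)$ and $\xi=\beta_0\sigma/5$. Let $u_0$ be the phase of $z_0$, and let $i_0=\lfloor\log_2(1+\beta_0u_0)\rfloor$. As $\omega$ varies, $u_0$ is uniform on $B$ points spaced $1/B$ apart. So it lies in any given interval of length $a$ with probability at most $a+1/B$.

Take $\delta=\kappa(\gamma+1/B)$, where $\kappa\ge1$ is an absolute constant large enough that the distance in Claim~\ref{cl:phase} is at most $\delta B$. Call $\omega$ \emph{good} if
\[
\delta<u_0<1-\delta\qquad\text{and}\qquad|1+\beta_0u_0-2^i|>111\delta\quad\text{for }i=1,2,3,4.
\]
Then $\omega$ is bad with probability $O(\delta)$. This is trivial if $111\delta\ge1/2$. Otherwise the second condition can fail only when $\beta_0\ge1/2$, and then it excludes four intervals of length $O(\delta)$. By \eqref{eq:crude}, the bad values contribute $O(\delta\sigma)$ to the expectation.

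Suppose $\omega$ is good. Every point of $[z,z+\Delta]$ has a phase $u$ with $|u-u_0|\le\delta$, and so
\[
|\beta(\theta)u-\beta_0u_0|\le80\gamma+31\delta\le111\delta.
\]
Thus $C_\theta$ has slope $m(\theta)2^{-i_0}$ throughout this interval. By \eqref{eq:D} and Lemma~\ref{lem:warp}(d),
\[
D\le2^{-i_0}\big(1+\beta(\theta)\sigma/5\big)\le2^{-i_0}(1+\xi)+16\gamma\sigma.
\]
Combining the good and bad values,
\[
\E_\omega[\clip(D-1)]\le\sum_{i=0}^4\Pr[i_0=i]\,\clip\big(2^{-i}(1+\xi)-1\big)+O(\delta\sigma).
\]
If $\beta_0=0$ the sum vanishes. Otherwise $\Pr[i_0=i]\le2^i/\beta_0+1/B$, so by \eqref{eq:tile} the sum is at most $\xi/\beta_0+\xi/B=\sigma/5+O(\sigma/B)$. In both cases,
\[
\E_\omega[\clip(D-1)]\le\Big(\frac15+O\Big(\gamma(r)+\frac1B\Big)\Big)\sigma.
\]
Averaging over $r$ and applying Claim~\ref{cl:local} finishes the proof.
\end{proof}

By Lemmas~\ref{lem:feasible} and~\ref{lem:ratio}, we obtain a feasible cut of expected cost at most $\alpha Y\,c(x)$, where
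\[
\alpha Y=\Big(\frac15+O\Big(\frac1B\Big)\Big)(L+1+2B^3)=\frac L5+O(L^{3/4}).
\]
To compute the labels, let $y_v(h)$ be the least $\sigma$-weight of an $s$--$v$ path with at most $h$ internal vertices. Since $\psi$ is monotone, we may replace $\A_v$ by the points $(h,y_v(h))$ with $h\le|V|$ and $y_v(h)$ finite, which Bellman--Ford finds. There are $\rho B=O(L)$ choices of $(r,\omega)$, and for each one the cut changes at $O(|V|)$ values of $\eta$. Trying all of them gives the deterministic algorithm of Theorem~\ref{thm:main}.

\section{Lower Bound}\label{sec:gap}

Like the examples in \cite{Baier,MM}, ours is a long path with shortcuts. We use shortcuts of two nested sizes. Let
\[
n=\lceil L/2\rceil,\qquad K=4n-L,\qquad M=L+1-n.
\]
The vertices are $0,1,\dots,4n$, with $s=0$ and $t=4n$. The edges, which we call \emph{steps}, are of two kinds:
\begin{itemize}
\item the unit steps $[j,j+1]$, each of cost $L+1$;
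\item the shortcuts $[2j,2j+2]$ and $[4j,4j+4]$, each of cost $1$.
\end{itemize}
The \emph{saving} of a step $I=[a,b]$ is $\xi(I)=b-a-1$. A \emph{route} is an $s$--$t$ path that always moves to the right.

\begin{claim}\label{cl:gap}
Setting $x_I=\xi(I)/K$ gives a feasible LP solution of cost $5n/K$, even if the steps are undirected. Every set of steps that meets all short routes costs at least $M$.
\end{claim}
\begin{proof}
A short path has total saving at least $4n-L=K$, so $x$ is feasible. Each of the $n$ blocks $[4j,4j+4]$ contains three shortcuts, with savings $1$, $1$ and $3$. This gives the cost of $x$.

A set containing a unit step costs at least $M$, so consider a set of $f$ shortcuts. If $k\in\{0,1,2,3\}$ shortcuts are removed from a block, the block can still be crossed in at most $k+1$ steps. So a route with at most $n+f$ steps remains, which forces $f\ge L+1-n=M$.
\end{proof}

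For even $L$ we have $K=2n$ and $M=(L+2)/2$. For odd $L$ we have $K=L+2$ and $M=n$. In both cases the gap is at least
\[
\frac{MK}{5n}=\frac{L+2}5.
\]
This handles both edge versions, and the line graphs of Section~\ref{sec:versions} handle both vertex versions. The proof of Theorem~\ref{thm:main} is complete.

\section{Hardness of Approximation}\label{sec:hard}

A Unique Games instance is a biregular bipartite graph on $U\cup W$ with a permutation $\pi_{uw}$ of $[R]$ on each edge. An assignment $\phi:U\cup W\to[R]$ satisfies $uw$ if $\phi(w)=\pi_{uw}(\phi(u))$. We use the standard equivalent form of the UGC due to Khot and Regev \cite{KR}. For every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item YES: some $\phi$ satisfies all edges incident to a set $W'\subseteq W$ of density at least $1-\zeta$.
\item NO: no assignment satisfies more than a $\zeta$ fraction of the edges.
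\end{itemize}

Let $T$ be a symmetric, irreducible, aperiodic Markov chain on a finite set $\Omega$. We need the following consequence of the theorem of Dinur, Mossel, and Regev \cite[Theorem 3.1]{DMR}. For every $\delta>0$ there are $d,\tau,\Gamma_0>0$, independent of $R$, such that if $f,f':\Omega^R\to[0,1]$ have means at least $\delta$, and no coordinate has degree-$d$ influence at least $\tau$ on both, then $\langle f,T^{\otimes R}f'\rangle\ge\Gamma_0$. The degree-$d$ influences of such a function sum to at most $d$.

A random \emph{$T$-pair} $((w,z),(w',z'))$, with $z,z'\in\Omega^R$, is drawn as follows. Choose $u\in U$ uniformly, and choose two independent uniform neighbors $w,w'$ of $u$. Independently for each $j\in[R]$, let $z_{\pi_{uw}(j)}$ be uniform and obtain $z'_{\pi_{uw'}(j)}$ from it by one step of $T$. The next lemma is the usual influence decoding argument.

\begin{lemma}\label{lem:mix}
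For every $T$ and $\delta>0$ there are $\zeta_0,\Gamma>0$ such that the following holds in every NO instance with $\zeta\le\zeta_0$. Let $W_0\subseteq W$ and $S_w,S'_w\subseteq\Omega^R$ (for $w\in W_0$) all have density at least $\delta$. Then with probability at least $\Gamma$, a random $T$-pair has $w,w'\in W_0$, $z\in S_w$, and $z'\in S'_{w'}$.
\end{lemma}
\begin{proof}
Let $X_w$ and $X'_w$ be the sets of coordinates with degree-$d$ influence at least $\tau$ on the indicators of $S_w$ and $S'_w$. Each has size at most $d/\tau$. For $w\notin W_0$, let both be empty. Call $(u,w,w')$ \emph{matched} if $\pi_{uw}^{-1}(X_w)$ meets $\pi_{uw'}^{-1}(X'_{w'})$.

Assign to each $u$ a random element of $\pi_{uw}^{-1}(X_w)$ for a random neighbor $w$, and to each $w'$ a random element of $X'_{w'}$, choosing arbitrarily if a set is empty. The expected fraction of satisfied edges is at least $(\tau/d)^2\Pr[\text{matched}]$. So $\Pr[\text{matched}]\le\zeta(d/\tau)^2\le\delta^2/2$ for a suitable $\zeta_0$.

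By Cauchy--Schwarz, $\Pr[w,w'\in W_0]\ge\delta^2$. For each unmatched triple with $w,w'\in W_0$, the cited theorem gives $\Pr[z\in S_w,\ z'\in S'_{w'}]\ge\Gamma_0$. So we may take $\Gamma=\delta^2\Gamma_0/2$.
\end{proof}

\subsection{Vertex Cuts}

We apply Lee's construction \cite{Lee} to the instance of Section~\ref{sec:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
For a large $N$, let $\Omega=(\mathbb Z_K\times[N])\cup\{*\}$ and $q=|\Omega|$. Set $T(a,*)=T(*,a)=1/q$ for all $a$, and $T(a,a)=1-1/q$ for $a\ne*$. For $z\in\Omega^R$ and an integer $\xi$, let $z+\xi$ be obtained by adding $\xi$ to the residue of each coordinate other than $*$.

For each step $I$, each $w\in W$ and each $z\in\Omega^R$, create a vertex $(I,w,z)$ of cost $c_I/(|W|q^R)$. Join $s$ to the vertices whose step starts at $0$, and join the vertices whose step ends at $4n$ to $t$. Whenever $I$ ends where $I'$ starts and $((w,z),(w',z'))$ is a possible $T$-pair, join $(I,w,z)$ to $(I',w',z'+\xi(I))$. The YES analysis will allow edges to be used in both directions, and the NO analysis will use them only forward. This covers both directed and undirected graphs.

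\emph{YES case.} Delete $(I,w,z)$ if $w\notin W'$, or if $z_{\phi(w)}=*$, or if the residue $k\in\{0,\dots,K-1\}$ of $z_{\phi(w)}$ has $k+\xi(I)\ge K$. The cost is at most
\[
\frac{5n}K+\Big(\zeta+\frac1q\Big)\sum_Ic_I .
\]
Give a surviving vertex with $I=[a,b]$ and residue $k$ the height $a-k$. Along a forward edge between survivors, the left endpoint of the step grows by $1+\xi(I)$, and the residue grows by $\xi(I)$ without wrapping around. So the height grows by exactly $1$. Surviving neighbors of $s$ have height at most $0$. Surviving neighbors of $t$ have height $4n-1-\xi(I)-k\ge4n-K=L$. Hence every surviving $s$--$t$ path has at least $L+1$ internal vertices.

\emph{NO case.} Fix a small $\delta>0$, and suppose that a feasible cut costs less than $(1-\delta)(1-2\delta)M$. By Markov's inequality, for at least a $\delta$ fraction of $w\in W$, the deleted vertices of the form $(\cdot,w,\cdot)$ cost less than $(1-2\delta)M/|W|$. Fix such a $w$. The steps $I$ for which less than a $2\delta$ fraction of the vertices $(I,w,\cdot)$ survive have total cost less than $M$. By Claim~\ref{cl:gap}, some route $I_1,\dots,I_j$ with $j\le L$ avoids all of them.

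Let $Q_i(w)$ be the set of $z$ for which $(I_i,w,z)$ is the $i$th vertex after $s$ on some surviving forward path from $s$. Then $Q_1(w)$ has density at least $2\delta$, and $Q_j(w)$ is empty because the cut is feasible. So for some $i$, the density of $Q_i(w)$ is at least $\delta$ and that of $Q_{i+1}(w)$ is less than $\delta$. The sets
\[
S_w=Q_i(w),\qquad S'_w=\{z:\ (I_{i+1},w,z+\xi(I_i))\text{ survives and }z+\xi(I_i)\notin Q_{i+1}(w)\}
\]
both have density at least $\delta$.

The number of choices for the route and for $i$ depends only on $L$. So one choice is shared by a set $W_0$ of density at least $\delta'$, where $0<\delta'\le\delta$ depends only on $\delta$ and $L$. For small $\zeta$, Lemma~\ref{lem:mix} applied with $\delta'$ gives a possible $T$-pair with $w,w'\in W_0$, $z\in S_w$ and $z'\in S'_{w'}$. Its edge shows that $z'+\xi(I_i)\in Q_{i+1}(w')$, a contradiction.

As $\delta$, $1/q$ and then $\zeta$ tend to zero, the ratio of the two bounds tends to $MK/(5n)=(L+2)/5$.
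\end{proof}

\subsection{Undirected Edge Cuts}

The symbol $*$ above relies on deleting vertices. For edge cuts we use a different source of noise: expensive edges that change each coordinate by at most one. These edges do not shorten paths in the YES case. In the NO case they force the distance from $s$ to be nearly constant on most copies of $\Omega^R$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Now let $K=\lfloor L/3\rfloor$ and $\Omega=\{0,\dots,K-1\}$. Let $T(a,b)=1/3$ when $|a-b|=1$, and put the remaining probability on the diagonal. Fix a small $\delta>0$. Take $\Gamma$ from Lemma~\ref{lem:mix} applied with $\delta'=\delta/((K+1)(4K+1))$, and let $\Lambda=\lceil2K/\Gamma\rceil$.

Layer $i\in\{0,\dots,K\}$ consists of the vertices $(i,w,z)$ with $w\in W$ and $z\in\Omega^R$. The graph has the following undirected edges.
\begin{itemize}
\item \emph{Fixed edges}, each of cost $K+1$. We join $s$ to all of layer $0$ and $t$ to all of layer $K$. We also join $(i,w,z)$ to $(i+1,w,z)$ by a new path of four fixed edges.
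\item \emph{Fast edges}, each of cost $1/(|W|K^R)$. We join $(i,w,z)$ to $(i+1,w,z+3)$, where $3$ is added to each coordinate modulo $K$.
\item \emph{Mixing edges}. For each layer $i$ and each possible $T$-pair, we join $(i,w,z)$ to $(i,w',z')$ if these are distinct. The cost is $\Lambda$ times the probability of the pair.
\end{itemize}

\emph{YES case.} Delete the fast edges with $z_{\phi(w)}\ge K-3$, together with all fast and mixing edges that touch some $w\notin W'$. The cost is at most $3+\zeta(K+2\Lambda(K+1))$. Give $(i,w,z)$ the height $4i-z_{\phi(w)}$, and interpolate along the paths of four edges. Each surviving edge between nonterminals changes the height by at most $1$. Heights are at most $0$ in layer $0$ and at least $3K+1$ in layer $K$. So the $s$--$t$ distance is at least $3K+3>L$.

\emph{NO case.} We show that every feasible cut costs at least $(1-\delta)(1-2\delta)(K-1)/2$. We may assume its cost is at most $K$. Then it contains no fixed edge, so after its removal every layer vertex is at distance between $1$ and $4K+1$ from $s$. Let $d_i(w)$ be the least integer such that at least a $\delta$ fraction of the vertices $(i,w,\cdot)$ are within that distance of $s$. Call $w$ \emph{spread} if, for some $i$, at least a $\delta$ fraction of them are at distance $d_i(w)+2$ or more.

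Suppose that at least a $\delta$ fraction of $W$ is spread. Then a set $W_0$ of density at least $\delta'$ is spread with the same $i$ and the same value $d_i(w)$. By Lemma~\ref{lem:mix}, mixing edges of total cost at least $\Lambda\Gamma>K$ join vertices whose distances from $s$ differ by at least $2$. All of these edges must be in the cut, a contradiction.

So at least a $1-\delta$ fraction of $W$ is not spread. Fix such a $w$. We have $d_0(w)=1$, and feasibility gives $d_K(w)\ge L\ge3K$. The fixed paths give $d_{i+1}(w)\le d_i(w)+4$. Call $i$ \emph{blocked} if at least a $1-2\delta$ fraction of the fast edges from $(i,w,\cdot)$ to the next layer are cut. If $i$ is not blocked, then more than a $\delta$ fraction of the vertices $(i,w,\cdot)$ are within distance $d_i(w)+1$ and keep their fast edge. Fast edges form a matching between the two layers, so in this case $d_{i+1}(w)\le d_i(w)+2$.

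If $b$ indices are blocked, we conclude that $3K\le1+2K+2b$, so $b\ge(K-1)/2$. Summing the cost of the deleted fast edges over $w$ gives the claimed bound. As $\delta$ and then $\zeta$ tend to zero, the ratio between the two cases tends to $(K-1)/6\ge(L-5)/18$.
\end{proof}

\section{Conclusion}

The flow-cut gap of \LBC\ is $(1/5+o(1))L$ in all four versions, and under the UGC this is also the approximation threshold for vertex cuts. Two questions remain. First, our $O(L^{3/4})$ term has a large constant, so we improve on \cite{CK} only for large $L$. Is the gap $L/5+O(1)$? Second, for edge cuts the hardness results match the algorithm only up to a constant factor. We do not know whether a stronger relaxation can beat $L/5$ there.

\begin{thebibliography}{99}

\bibitem{AK} J. Ad\'amek and V. Koubek. Remarks on flows in network with short paths. \emph{Comment. Math. Univ. Carolinae} 12, 1971.

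\bibitem{Baier} G. Baier, T. Erlebach, A. Hall, E. K\"ohler, P. Kolman, O. Pangr\'ac, H. Schilling, and M. Skutella. Length-bounded cuts and flows. \emph{ACM Trans. Algorithms} 7(1), 2010.

\bibitem{CK} E. Chlamt\'a\v{c} and P. Kolman. How to cut a ball without separating: improved approximations for length bounded cut. In \emph{APPROX/RANDOM}, LIPIcs 176, 41:1--41:17, 2020.

\bibitem{DMR} I. Dinur, E. Mossel, and O. Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.} 39(3), 2009. arXiv:cs/0504062.

\bibitem{KKR} S. Kalantarzadeh, N. Klein, and V. Reis. A randomized rounding approach for DAG edge deletion. arXiv:2507.07943, 2025.

\bibitem{KR} S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Comput. System Sci.} 74(3), 2008.

\bibitem{Lee} E. Lee. Improved hardness for cut, interdiction, and firefighter problems. In \emph{ICALP}, 2017. arXiv:1607.05133.

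\bibitem{LNP} L. Lov\'asz, V. Neumann-Lara, and M. Plummer. Mengerian theorems for paths of bounded length. \emph{Period. Math. Hungar.} 9, 1978.

\bibitem{MM} A. R. Mahjoub and S. T. McCormick. Max flow and min cut with bounded-length paths: complexity, algorithms, and approximation. \emph{Math. Program.} 124:271--284, 2010.

\bibitem{Ope} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.

\bibitem{Sve} O. Svensson. Hardness of vertex deletion and project scheduling. \emph{Theory of Computing} 9, 2013.

\end{thebibliography}
\end{document}
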